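\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Grp}{\mathbb{T}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CLKA}{C^{k,\alpha}_{\mathrm{loc}}}
\newcommand{\CKA}{C^{k,\alpha}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\title[Koopman eigenfunctions without hyperbolicity or spectral spread]{Global Koopman eigenfunctions without hyperbolicity or spectral spread assumptions}
\author{Claude}
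\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kvalheim and Revzen constructed $\CLKA$ linearizing semiconjugacies, in particular principal Koopman eigenfunctions, on the basin of an attracting fixed point or periodic orbit. They assumed hyperbolicity, nonresonance, and a bound on the spectral spread. We remove the first and third assumptions, replace the second by a necessary condition, and lose no derivatives, provided that regularity at the attractor itself is understood pointwise. For $k+\alpha>1$, every solution of the semiconjugacy equation to order $k+\alpha$ at an asymptotically stable fixed point is the expansion of an exact global solution which is $\CLKA$ away from that point. The remainder is $O(|x|^{k+\alpha})$, except at an explicit discrete set of orders where a logarithmic factor appears. For principal eigenfunctions of sinks we show that a loss is unavoidable at every one of these orders. We also show that the solution cannot in general be $C^1$ at the fixed point, and we determine exactly when it is unique. Applications include a version of Sternberg's theorem for sinks with no spectral spread condition. Finally, we answer a question of Kvalheim and Revzen about uniqueness for $C^1$ flows with a limit cycle.
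\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the assumptions needed to pass from an eigenvector of a linearized system to a Koopman eigenfunction of the nonlinear one. Let $\Phi\colon Q\times\Grp\to Q$ be a dynamical system, with $\Grp=\Z$ or $\R$. A \emph{linearizing factor} is a map $\psi\colon Q\to\C^m$ such that
\begin{equation}\label{eq:factor}
\forall t\in\Grp\colon\quad \psi\circ\Phi^t=e^{tA}\psi ,
\end{equation}
where $A\in\C^{m\times m}$. Koopman eigenfunctions are the nonzero factors with $m=1$.

Suppose that $\Phi\in\CLKA$, that $Q$ is the basin of a fixed point $x_0$, and that $e^A$ has spectral radius $\rho(e^A)<1$. Let $B$ be a linear map with $B\,\D_{x_0}\Phi^t=e^{tA}B$ for all $t$. Extending Sternberg's theorem \cite{Ste57}, Kvalheim and Revzen \cite[Thm~1]{KR} proved that $B$ is the derivative at $x_0$ of a unique $\CLKA$ factor under three hypotheses:
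\begin{itemize}
\item[(H1)] $x_0$ is hyperbolic;
\item[(H2)] $(e^A,\D_{x_0}\Phi^1)$ is $k$-nonresonant;
\item[(H3)] the spectral spread $\nu(e^A,\D_{x_0}\Phi^1)$ is less than $k+\alpha$.
\end{itemize}
Hypothesis (H1) fails at a bifurcation. Hypothesis (H3) fails for the fast modes of a finitely smooth system with well separated time scales.

\subsection{Nontechnical overview of results}
We answer three questions about what remains when these hypotheses are dropped.
\begin{description}
\item[Existence] \emph{Does every decaying mode of the linearization come from an eigenfunction?} Yes, as soon as $k+\alpha>1$. The eigenfunction is as smooth as the dynamics away from $x_0$, and at $x_0$ it is differentiable with the prescribed derivative.
\item[Regularity] \emph{How smooth can it be at $x_0$?} It can be given a Taylor expansion to whatever order the eigenfunction equation can be solved formally. The remainder has the expected size, up to a logarithm at certain explicit orders. In general its derivative cannot also be continuous at $x_0$.
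\item[Uniqueness] \emph{When does an expansion of order $k+\alpha$ determine it?} Exactly when (H1) and (H3) hold. Otherwise, at noncritical orders, the expansion determines a finite list of derivatives along the strong stable manifolds and nothing more.
\end{description}

\subsection{Technical overview of results and organization of the paper}
Theorem~\ref{th:point} assumes only that $x_0$ is asymptotically stable. It turns any approximate factor of order $s\le k+\alpha$ into an exact one in $C^0(Q)\cap\CLKA(Q\setminus\{x_0\})$ with the same expansion to order $s$. Under (H1)--(H3) it returns the $\CLKA(Q)$ factor of \cite{KR}. Theorem~\ref{th:cycle} is the analogue for periodic orbits, which need not have asymptotic phase. Theorem~\ref{th:sharp} shows that the set of exceptional orders is exact.

Earlier work outside (H1)--(H3) is of three kinds.

The first seeks conjugacies which are uniformly smooth near a hyperbolic fixed point, and accepts a loss of derivatives. It goes back to Hartman \cite{Har60}; see also \cite{Bel78,BK94}. Sharp planar results are in \cite{Sto86,ZZ11,ZZ14,TL26}, and the analytic resonant case is studied in \cite{KL26}. In particular, Zhang and Zhang \cite{ZZ14} exhibit $C^{1,\alpha}$ planar contractions with no $C^1$ linearization.

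The second seeks a topological conjugacy which is differentiable at the fixed point \cite{vS90,GHR03}. For $C^{1,\alpha}$ hyperbolic maps, Zhang, Lu and Zhang \cite{ZLZ17} obtain the form $x+O(|x|^{1+\beta})$ for some $\beta>0$. Lu, Xia, Zhang and Zhang \cite{LXZZ26} extend this to partially hyperbolic maps. Their normal form has coefficients depending on the center variable, so its coordinates are not eigenfunctions. These are the closest results to ours. They allow saddles, which we do not. For sinks, our Proposition~\ref{prop:sternberg} gives the optimal remainder, at every order, together with full smoothness away from the fixed point.

The third is the theorem of Kvalheim and Sontag \cite{KS25}. They linearize a flow on the basin of any asymptotically stable equilibrium by a homeomorphism which, in dimensions other than five, is smooth off the equilibrium. There $A$ is an arbitrary Hurwitz matrix, and the linear part of the system plays no role.

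Several ingredients of our proof are classical. The contraction estimate for flat functions and the averaging from maps to flows are due to Sternberg \cite{Ste57}, and are used in \cite{KR}. Solving first for jets along an invariant manifold, and then summing the remaining error in the opposite time direction, is a standard device for saddles \cite{Ste58,Bel78,BK94}. Whitney extension along invariant manifolds also appears in \cite{LXZZ26}. Globalization follows \cite{LM13}. What we add is a family of H\"older seminorms attached to the flag of strong stable manifolds. The Koopman operator contracts each ``fast'' seminorm separately. An error on which all of these vanish can be summed \emph{backward} in time without spoiling its order at $x_0$.

The main results are stated in \S\ref{sec:main}. Applications and counterexamples are in \S\ref{sec:app}, and proofs are in \S\ref{sec:proofs}.

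\subsection{Notation and terminology}
Throughout, $Q$ is a smooth manifold, $k\in\N_{\ge1}\cup\{\infty\}$, $0\le\alpha\le1$, and $r:=k+\alpha$. The class $\CLKA$ consists of the $C^k$ maps whose $k$-th derivatives are locally $\alpha$-H\"older; it is $C^k$ if $\alpha=0$ and $C^\infty$ if $k=\infty$. We write $|x|$ for the distance to $x_0$ in a chart. Symbols $O$ and $o$ involving $|x|$ refer to $x\to x_0$, and $O(|x|^\infty)$ means $O(|x|^N)$ for all $N$. The letters $C$ and $c$ denote positive constants which may change.

Let $X,Y$ be invertible with $\rho(X)<1$ and $\rho(Y)\le1$. As in \cite{KR}, the pair $(X,Y)$ is \emph{$k$-nonresonant} if no eigenvalue of $X$ is a product of $j$ eigenvalues of $Y$, repetitions allowed, with $2\le j\le k$. The \emph{spectral spread} is $\nu=\log\rho(X^{-1})/\log(1/\rho(Y))$. We put $\nu=\infty$ if $\rho(Y)=1$.

\section{Main results}\label{sec:main}

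\begin{Def}[Approximate factors]
Let $\Phi\in\CLKA$ fix $x_0$, and let $1<s\le r$. A map $P\in\CLKA(Q,\C^m)$ is an \emph{approximate factor of order $s$} if $P\circ\Phi^t-e^{tA}P=O(|x|^s)$ for each $t\in\Grp$.
\end{Def}

The condition says that the derivatives of order less than $s$ of the error vanish at $x_0$. Hence it holds uniformly for bounded $t$.

\begin{Def}[Critical orders]
Write $s>0$ as $s=j+\theta$ with $j\in\N$ and $0<\theta\le1$. We call $s$ \emph{critical} for $(X,Y)$ if
\[
|\mu|=|\lambda_1|\cdots|\lambda_j|\,|\lambda_{j+1}|^\theta
\]
for an eigenvalue $\mu$ of $X$ and eigenvalues $\lambda_i$ of $Y$, repetitions allowed, with $|\lambda_1|\ge\dots\ge|\lambda_{j+1}|$. The order $s=\infty$ is not critical.
\end{Def}

A bounded interval contains only finitely many critical orders. If $\rho(Y)<1$, the largest critical order is $\nu$.

\begin{Th}[Linearizing factors for an asymptotically stable fixed point]\label{th:point}
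Let $\Phi$ be a $\CLKA$ dynamical system with $r=k+\alpha>1$, and let $Q$ be the basin of an asymptotically stable fixed point $x_0$, with $\dim Q\ge1$. Put $Y=\D_{x_0}\Phi^1$ and $X=e^A$, assume $\rho(X)<1$, and let $1<s\le r$.

\textbf{Existence.} For every approximate factor $P$ of order $s$ there is a linearizing factor $\psi\in C^0(Q)\cap\CLKA(Q\setminus\{x_0\})$ such that
\begin{equation}\label{eq:main}
\psi-P=\begin{cases}O(|x|^s)&\text{if $s$ is not critical for $(X,Y)$,}\\[2pt]
O\bigl(|x|^s\,\bigl|\log|x|\bigr|^q\bigr)\ \text{for some $q$}&\text{if $s$ is critical.}\end{cases}
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] one can take $q=1$ if $X$ and $Y$ are semisimple;
\item[(b)] if $s=r=k<\infty$ is not critical and the error of $P$ is $o(|x|^k)$, then $\psi-P=o(|x|^k)$;
\item[(c)] if $\nu<s$, then $\psi\in\CLKA(Q)$;
\item[(d)] if $P$ and the matrices $e^{tA}$, $t\in\Grp$, are real, then $\psi$ can be taken real.
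\end{enumerate}

\textbf{Uniqueness.} Zero is the only linearizing factor in $C^0(Q)\cap\CLKA(Q\setminus\{x_0\})$ which is $O(|x|^s)$ if and only if $\nu<s$.
\end{Th}

\begin{Rem}[The hypothesis on $P$]\label{rem:P}
If some factor satisfies \eqref{eq:main}, then $P$ is an approximate factor of order $s$. So this hypothesis is necessary.

Let $B\,\D_{x_0}\Phi^t=e^{tA}B$ for all $t$. Any $P\in\CLKA$ with $P(x_0)=0$ and $\D_{x_0}P=B$ is an approximate factor of order $\min(2,r)$. Under (H2) one can reach order $r$, with error $o(|x|^k)$ if $k<\infty$. Indeed, $H\mapsto H\circ Y-XH$ is then invertible on homogeneous polynomials of degrees $2,\dots,k$ \cite[Lem.~1, 4]{KR}. Hence exactly one $k$-jet with linear part $B$ solves $P\circ\Phi^1=XP$. For flows, the jet of $e^{-tA}P\circ\Phi^t$ is another such solution, so it is the same one. If $k=\infty$, the jet is realized by Borel's theorem.

Thus, at noncritical orders, (H2) alone yields a factor with a Taylor expansion of order $k+\alpha$ at \emph{every} point of $Q$.
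\end{Rem}

To describe the nonuniqueness we need some notation, which is also used in the proofs. Let $e^{-a_1}>\dots>e^{-a_p}$ be the distinct moduli of the eigenvalues of $Y$. Stability forces $a_1\ge0$, and hyperbolicity means $a_1>0$. Let $E_1\oplus\dots\oplus E_p$ be the corresponding real spectral decomposition. Put $W_l=E_l\oplus\dots\oplus E_p$ and $W_{p+1}=\{0\}$.

For $2\le l\le p$, fix $c\in(a_{l-1},a_l)$. By the strong stable manifold theorem (\cite[\S5]{HPS}, \cite[\S6]{Rue89}), the points near $x_0$ whose orbits converge to it like $O(e^{-ct})$ form a locally invariant $\CKA$ manifold tangent to $W_l$. These manifolds are nested. Straightening them in turn gives a $\CKA$ chart centered at $x_0$ in which $\Phi^1$ preserves every $W_l$ near $0$. We call it a \emph{flag chart}.

For a nondecreasing sequence $I=(i_1,i_2,\dots)$ in $\{1,\dots,p\}$ of length at least $s$, define its \emph{weight of order $s$} by
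\[
\omega_s(I)=\sum_h\theta_h(s)\,a_{i_h},\qquad \theta_h(s)=\min\{1,\max\{0,s-h+1\}\}.
\]
Thus $s$ is critical exactly when $\omega_s(I)=-\log|\mu|$ for some $I$ and some eigenvalue $\mu$ of $X$. We write $\bar s=\lceil s\rceil$.

\begin{Prop}[What the expansion determines]\label{prop:free}
In Theorem~\ref{th:point}, let $m=1$ and $|X|=e^{-b}$, and let $s<\infty$ be noncritical. A linearizing factor $\varphi\in C^0(Q)\cap\CLKA(Q\setminus\{x_0\})$ is $O(|x|^s)$ if and only if the following holds in a flag chart. For every nondecreasing $I=(i_1,\dots,i_{\bar s})$ with $\omega_s(I)>b$, and all $z\ne0$ near $0$ in $W_{i_{\bar s}}$,
\begin{equation}\label{eq:vanish}
\D_z^j\varphi(v_1,\dots,v_j)=0\qquad(0\le j<\bar s,\ v_h\in W_{i_h}).
\end{equation}
\end{Prop}

Now let $\Gamma$ be a $\tau$-periodic orbit of a flow. Let $\Sigma$ be a smooth local section transverse to $\Gamma$ at $x_0\in\Gamma$, with return map $F$ and return time $t_\Sigma$. Both are as smooth as the flow. In this setting we put $Y=\D_{x_0}F$ and $X=e^{\tau A}$.

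\begin{Th}[Linearizing factors for an asymptotically stable periodic orbit]\label{th:cycle}
Let $\Phi$ be a $\CLKA$ flow with $r>1$, and let $Q$ be the basin of an asymptotically stable periodic orbit $\Gamma$, with $\dim Q\ge2$. Assume $\rho(X)<1$ and let $1<s\le r$.

If $P\in\CLKA(\Sigma,\C^m)$ satisfies $P\circ F-e^{t_\Sigma A}P=O(|x|^s)$, then there is a linearizing factor $\psi\in C^0(Q)\cap\CLKA(Q\setminus\Gamma)$ whose restriction to $\Sigma$ satisfies \eqref{eq:main}. Statements (a)--(d) of Theorem~\ref{th:point} also hold. Zero is the only factor in this class which is $O(|x|^s)$ on $\Sigma$ if and only if $\nu<s$.
\end{Th}

As in Remark~\ref{rem:P}, every $B$ with $BY=XB$ yields such a $P$ with $s=\min(2,r)$, and with $s=r$ if $(X,Y)$ is $k$-nonresonant.

The next statement settles the question left open in \cite[Rem.~9]{KR}. It does not require $r>1$.

\begin{Prop}[Uniqueness for $C^1$ flows]\label{prop:C1}
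Let $Q$ be the basin of an attracting hyperbolic periodic orbit of a $C^1$ flow. Assume that $\rho(X)<1$, that $(X,Y)$ is $k$-nonresonant, and that $\nu<k+\alpha$. Then a linearizing factor in $\CLKA(Q,\C^m)$ is determined by the restriction of its derivative at $x_0$ to any complement of $\T_{x_0}\Gamma$.
\end{Prop}

Finally, for principal eigenfunctions of sinks, no critical order can be removed from \eqref{eq:main} when $s=r$.

\begin{Th}[Sharpness of the critical orders]\label{th:sharp}
Let $(Y^t)_{t\in\Grp}$ be any linear dynamical system on $\R^n$ with $\rho(Y)<1$. Let $w\colon\R^n\to\C$ be linear and nonzero, with $wY^t=e^{\mu t}w$. Suppose that $r=k+\alpha>1$ is critical for $(e^\mu,Y)$.

Then there is a $\CLKA$ system $\Phi$ on $\R^n$, with $0$ globally attracting and each $\Phi^t$ having the same $k$-jet at $0$ as $Y^t$, with the following property. No solution $\psi\in C^k(\R^n\setminus\{0\})$ of $\psi\circ\Phi^t=e^{\mu t}\psi$ satisfies
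\[
\psi-w=o\bigl(|x|^r\,\bigl|\log|x|\bigr|\bigr)\quad(\text{if }\alpha>0),\qquad\quad \psi-w=O(|x|^k)\quad(\text{if }\alpha=0).
\]
\end{Th}

In particular, $q=1$ is optimal in the semisimple case. We have not determined the best $q$ in the presence of Jordan blocks.

\section{Applications}\label{sec:app}

\subsection{Sternberg linearizations}

\begin{Prop}[Global linearization without a spectral spread condition]\label{prop:sternberg}
In Theorem~\ref{th:point}, let $x_0$ be hyperbolic and $e^{tA}=\D_{x_0}\Phi^t$. Suppose that $P\colon Q\to\T_{x_0}Q$ has $\D_{x_0}P=\id$. Then $\psi$ can be chosen to be a homeomorphism $Q\to\T_{x_0}Q$ which restricts to a $\CLKA$ diffeomorphism $Q\setminus\{x_0\}\to\T_{x_0}Q\setminus\{0\}$.
\end{Prop}

The proof is in \S\ref{sec:rest}. By Remark~\ref{rem:P}, the proposition always applies with $s=\min(2,r)$, and it applies with $s=r$ if $(Y,Y)$ is $k$-nonresonant. For example, every $C^{1,\alpha}$ sink with $\alpha>0$ has a linearization which is a $C^{1,\alpha}$ diffeomorphism off $0$ and equals $x+O(|x|^{1+\alpha})$. The only exception is when $|\lambda|=|\lambda'||\lambda''|^\alpha$ for eigenvalues with $|\lambda'|\ge|\lambda''|$, and then a power of the logarithm appears.

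\begin{Rem}
For a planar sink with eigenvalues $|\lambda_2|<|\lambda_1|$, the critical orders of $(\lambda_2,Y)$ are $\nu$ and the numbers $1+j(1-1/\nu)$ with $j\in\N$, $j<\nu$. The values $2-1/\nu$ and $\nu$ are the two thresholds for uniform regularity found in \cite{ZZ11,ZZ14}. For pointwise regularity they are isolated exceptions, and nothing is lost between or below them.
\end{Rem}

\subsection{Principal Koopman eigenfunctions}

\begin{Prop}[Every decaying mode has an eigenfunction]\label{prop:principal}
Let $Q$ be the basin of an asymptotically stable fixed point $x_0$ of a $\CLKA$ system with $k+\alpha>1$. Let $w\ne0$ be linear, with $w\,\D_{x_0}\Phi^t=e^{\mu t}w$ for all $t$. There is an eigenfunction in $C^0(Q)\cap\CLKA(Q\setminus\{x_0\})$ with exponent $\mu$ and derivative $w$ at $x_0$ if and only if $\operatorname{Re}\mu<0$.
\end{Prop}

\begin{proof}
If $\operatorname{Re}\mu<0$, apply Theorem~\ref{th:point} and Remark~\ref{rem:P} with $s=\min(2,r)$. Otherwise $\operatorname{Re}\mu=0$. Letting $t\to\infty$ in \eqref{eq:factor} then shows that every continuous solution is constant.
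\end{proof}

The assumption $k+\alpha>1$ cannot be dropped, even in dimension one \cite[pp.~4998--4999]{ZLZ17}.

One might hope that the factor of Theorem~\ref{th:point} is $\CLKA$ on all of $Q$. The next two examples show that without (H3), or without (H1), it cannot even be made $C^1$ near $x_0$. The first is in the spirit of the planar counterexamples of \cite{Sto86,ZZ14}.

\begin{Ex}[Large spectral spread]
Let $1<r<\infty$ and $0<\lambda_2<\lambda_1^r$, with $0<\lambda_1<1$. Put $h_j=(\lambda_2/\lambda_1)^j$ and $c_j=c+1/j$, where $\lambda_1<c<1$. For $j\ge j_0$ large, the intervals $[c_j-h_j,c_j+h_j]$ are disjoint and lie in $(\lambda_1,1)$. Take $\phi\in C_c^\infty((-1,1)^2)$ with $\phi(0,0)=1$, and set
\[
F(x,y)=\Bigl(\lambda_1x,\ \lambda_2y+\sum_{j\ge j_0}\frac{\lambda_2^{jr}}{j}\,\phi\Bigl(\frac{x-\lambda_1^jc_j}{\lambda_2^j},\frac{y}{\lambda_2^j}\Bigr)\Bigr).
\]
The terms have disjoint supports and $\CKA$ norms $O(1/j)$. So for $j_0$ large, $F$ is a $\CKA$ diffeomorphism and a global contraction, with linear $k$-jet at $0$.

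Let $x\in(\lambda_1,1)$. The orbit of $(x,1)$ is that of the linear map, and the orbit of $(x,0)$ meets at most one of the supports. Suppose that $\psi\circ F=\lambda_2\psi$ and that $\psi$ is $C^1$ near $0$ with $\D_0\psi=dy$. Applying the mean value theorem between the two orbits gives
\[
\psi(x,1)-\psi(x,0)=1-\sum_{j\ge j_0}j^{-1}\lambda_2^{j(r-1)-1}\phi\bigl((x-c_j)/h_j,0\bigr).
\]
The height of the $j$-th bump divided by $h_j^r$ is $(j\lambda_2)^{-1}(\lambda_1^r/\lambda_2)^j$, which tends to infinity. Hence $\psi$ is not $\CLKA$ off the origin. Here $\lambda_1,\lambda_2$ may be nonresonant to all orders.
\end{Ex}

\begin{Ex}[A nonhyperbolic equilibrium]
The origin is globally asymptotically stable for
\[
\dot x=-\frac{x^3}{1+x^2},\qquad \dot y=-\frac{y}{1+x^2},
\]
and $P=y$ is an approximate eigenfunction of order $3$ with exponent $-1$. Theorem~\ref{th:point} gives an eigenfunction which is smooth off the origin and equals $y+O(|z|^3|\log|z||)$, where $z=(x,y)$.

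No eigenfunction with this exponent and with $\D_0\psi=dy$ is $C^1$ near the origin. Indeed, $x(t)y(t)=e^{-t}xy$. Differentiating \eqref{eq:factor} in $y$ therefore gives $\partial_y\psi(x(t),0)=(x(t)/x)\,\partial_y\psi(x,0)\to0$ for small $x\ne0$.
\end{Ex}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The local problem}
To treat fixed points and periodic orbits together, we allow a variable multiplier. Let $F$ be a $\CKA$ diffeomorphism between neighborhoods of $0\in\R^n$, with $0$ asymptotically stable and $Y=\D_0F$, written in a flag chart. Let $M$ be a $\CKA$ matrix function such that all eigenvalues of $X=M(0)$ have the same modulus $e^{-b}<1$. Define
\[
Tg=M^{-1}\cdot(g\circ F).
\]
We extend $F$ and $M^{-1}$ from a neighborhood of $0$ to $\CLKA$ maps on $\R^n$ in any way. The symbol $F^{-1}$ always means the local inverse.

\begin{Prop}\label{prop:local}
Let $r>1$ and $1<s\le r$, and let $P\in\CKA$ satisfy $P-TP=O(|z|^s)$. Then there is a function $\psi$, continuous near $0$ and $\CLKA$ off $0$, which satisfies $T\psi=\psi$ near $0$ together with \eqref{eq:main} and (a)--(c) of Theorem~\ref{th:point}.
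\end{Prop}

We prove this in \S\ref{sec:exist}, after three lemmas. Write $z=\sum z_i$ with $z_i\in E_i$. Choose a Euclidean norm on each $E_i$ and put
\[
d_i(z)=\max_{h\le i}|z_h|,\qquad |z|=d_p(z),\qquad U=\{|z|\le\delta\},\qquad U_l=U\cap W_l,
\]
where $\delta<1$ is small. Call $I$ \emph{$s$-slow} if $\omega_s(I)\le b$, and \emph{$s$-fast} otherwise. With the convention $0^0=1$, put
\[
d_s^I=\prod_h d_{i_h}^{\theta_h(s)},\qquad \Delta_s=\sum_{I\ s\text{-slow, of length }\bar s}d_s^I .
\]
Since $\theta_h$ is nondecreasing and $a_i\ge0$, we have $\Delta_r\le C\Delta_s$ on $U$ when $s\le r<\infty$.

Let $\F$ be the space of $\CLKA$ functions on $\R^n$ whose $k$-jet at $0$ vanishes. It is invariant under $T$. For $k<\infty$ and a nondecreasing $I=(i_1,\dots,i_{k+1})$, define the seminorm
\[
[g]_I=\sup\frac{\bigl|(\D_z^kg-\D_{z'}^kg)(v_1,\dots,v_k)\bigr|}{|z-z'|^\alpha},
\]
where the supremum is over distinct $z,z'\in U_{i_{k+1}}$ and $v_h\in W_{i_h}$ with $|v_h|\le1$. For $\alpha=0$ this is an oscillation.

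We use the following case of Whitney's extension theorem (\cite[Ch.~VI, Thm~4]{Ste70} for $\alpha>0$, and \cite[Ch.~I]{Mal66} otherwise).

\smallskip
\noindent\textbf{(W)} \emph{Let $\R^n=E\oplus W$, and let $K$ be a compact convex neighborhood of $0$ in $W$. For $0\le j\le k$, let $g_j\in C^{k-j,\alpha}(K)$ take values in the symmetric $j$-linear maps on $E$. Then some $g\in\CKA(\R^n)$ has partial derivatives $\D_E^jg|_K=g_j$ and satisfies $\|g\|_{k,\alpha}\le C\sum_j\|g_j\|_{k-j,\alpha}$. The same holds for $k=\infty$, without the norm bound.}
\smallskip

Whitney's compatibility conditions reduce here to Taylor's formula for each $g_j$ separately. The case $E=\{0\}$ is allowed.

\begin{Lem}[Taylor expansion and extension along a flag]\label{lem:flag}
Let $k<\infty$ and $g\in\F$.
\begin{enumerate}
\item[(a)] For $z\in U$ we have $|g(z)|\le\sum_I[g]_I\,d_r^I(z)$, the sum being over all $I$ of length $k+1$.
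\item[(b)] There is $\tilde g\in\F$ such that $[g-\tilde g]_I=0$ for all $r$-fast $I$, and
\[
\|\tilde g\|_{\CKA(\R^n)}\le C\max_{I\ r\text{-fast}}[g]_I ,
\]
with $C$ independent of $g$. An empty maximum is $0$.
\end{enumerate}
\end{Lem}

\begin{proof}
No dynamics is involved. We use induction on $p$, allowing any $k\ge0$, any $b\in\R$, and values in any finite-dimensional normed space.

Write $z=z_1+z'$ with $z'\in W_2$, and let $g_j=\D_{E_1}^jg|_{W_2}$ for $0\le j\le k$. Then $g_j$ is $C^{k-j,\alpha}$ and its $(k-j)$-jet at $0$ vanishes. If $p=1$, then $g_j=0$. Every $I\ne(1,\dots,1)$ has the form $(1^j,J)$, where $1^j$ denotes $j$ ones, $j\le k$, and $J$ has entries at least $2$. For such $I$,
\begin{equation}\label{eq:trace}
[g_j]_J\le[g]_I,\qquad \omega_r(I)=ja_1+\omega_{r-j}(J).
\end{equation}

(a) Taylor's formula in $z_1$ gives
\[
|g(z)|\le[g]_{(1,\dots,1)}|z_1|^r+\sum_{j=0}^k|g_j(z')|\,|z_1|^j .
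\]
Apply the inductive hypothesis to each $g_j$ and use \eqref{eq:trace}.

(b) Suppose $(1,\dots,1)$ is fast. Its seminorm controls $\|g\|_{\CKA(U)}$, because the $k$-jet of $g$ vanishes at $0$. So we let $\tilde g$ be an extension of $g|_U$. If $(1,\dots,1)$ is slow and $p=1$, take $\tilde g=0$.

In the remaining case, apply the inductive hypothesis to each $g_j$, with $b-ja_1$ in place of $b$. Let $\tilde g$ be the extension of the resulting functions $\tilde g_j|_{U_2}$ given by (W). Then $\tilde g\in\F$, and the norm bound follows from \eqref{eq:trace}. The function $f=g-\tilde g$ satisfies $[f_j]_J=0$ whenever $(1^j,J)$ is fast.

Let $I=(1^j,J)$ be fast. Splitting $v_1,\dots,v_j$ into their $E_1$ and $W_2$ components gives
\[
[f]_I\le C\sum_{j'\le j}[f_{j'}]_{(2^{j-j'},J)} .
\]
Each $(1^{j'},2^{j-j'},J)$ has weight at least that of $I$, so it is fast. Hence $[f]_I=0$.
\end{proof}

The next lemma extends the estimate in the proof of \cite[Lem.~5]{KR}, which is the case $I=(1,\dots,1)$.

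\begin{Lem}[Each fast seminorm is contracted]\label{lem:contract}
Let $k<\infty$. For suitable norms on the $E_i$ and on $\C^m$, and for small $\delta$, there is $\kappa<1$ such that $[Tg]_I\le\kappa[g]_I$ for all $g\in\F$ and all $r$-fast $I$.
\end{Lem}

\begin{proof}
Given a small $\epsilon>0$, choose norms with $\|Y|_{E_i}\|\le e^{-a_i+\epsilon}$ and $\|X^{-1}\|\le e^{b+\epsilon}$. Let $I$ be fast and put $l=i_{k+1}$. Then $a_l>0$, since $\omega_r(I)>b>0$. For small $\delta$, the map $F$ sends $U_l$ into itself with Lipschitz constant at most $e^{-a_l+2\epsilon}$.

If $z\in U_l$ and $i\le l$, then $z\in W_i$. Since $F$ preserves $W_i$,
\begin{equation}\label{eq:tangent}
\D_z^jF(W_i,\dots,W_i)\subset W_i\quad(1\le j\le k),\qquad \|\D_zF|_{W_i}\|\le e^{-a_i+2\epsilon}.
\end{equation}

For $\sigma\subset\{1,\dots,k\}$ and $z\in U_l$, let $G_\sigma(z)$ be the restriction of $\D_z^{|\sigma|}g$ to $\prod_{h\in\sigma}W_{i_h}$. Every $G_\sigma$ vanishes at $0$. For the full set $\sigma$, the $\alpha$-H\"older constant of $G_\sigma$ is $[g]_I$, so $\sup|G_\sigma|\le\delta^\alpha[g]_I$. If $h\notin\sigma$, the derivative of $G_\sigma$ along $U_l$ is a restriction of $G_{\sigma\cup\{h\}}$, because $W_l\subset W_{i_h}$. Downward induction on $|\sigma|$ shows that, for proper subsets $\sigma$, both the supremum and the $\alpha$-H\"older constant of $G_\sigma$ are at most $2\delta[g]_I$.

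Let $z\in U_l$ and $v_h\in W_{i_h}$. By the product and chain rules, $\D_z^k(Tg)(v_1,\dots,v_k)$ is the sum of the main term
\[
M(z)^{-1}\,\D_{F(z)}^kg\,(\D_zF\,v_1,\dots,\D_zF\,v_k)
\]
and finitely many terms of the form
\[
\bigl(\D_z^{|\sigma_0|}M^{-1}\,v_{\sigma_0}\bigr)\ \D_{F(z)}^jg\,\bigl(\D_z^{|\sigma_1|}F\,v_{\sigma_1},\dots,\D_z^{|\sigma_j|}F\,v_{\sigma_j}\bigr),\qquad j<k.
\]
Here $\sigma_0,\dots,\sigma_j$ partition $\{1,\dots,k\}$, only $\sigma_0$ may be empty, and $v_\sigma=(v_h)_{h\in\sigma}$.

By \eqref{eq:tangent}, $\D_z^{|\sigma_h|}F\,v_{\sigma_h}$ lies in $W_{i_{\min\sigma_h}}$. So each of the latter terms involves $g$ only through $G_\sigma\circ F$, with the proper subset $\sigma=\{\min\sigma_1,\dots,\min\sigma_j\}$. Its coefficients are bounded in $C^{0,\alpha}$. Hence it contributes $O(\delta)[g]_I$ to $[Tg]_I$.

In the main term, the variation of $\D^k_{F(z)}g$ contributes at most $e^{b-\omega_r(I)+(2r+2)\epsilon}[g]_I$. The variation of $\D F$ and $M^{-1}$ contributes at most $C\delta^\alpha[g]_I$ times their $\alpha$-H\"older constants on $U$. This is $o(1)[g]_I$ as $\delta\to0$, also when $\alpha=0$, because the oscillations then tend to zero. Since $\omega_r(I)>b$ and there are finitely many $I$, it suffices to take $\epsilon$ and then $\delta$ small.
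\end{proof}

From now on the norms and $\delta$ are fixed. We take the norms adapted and $\delta$ small also when $k=\infty$. By stability there is an open neighborhood $V$ of $0$ with $F(V)\subset V\subset U$, and $F^j\to0$ uniformly on $V$. For an orbit segment $F^{-j}z,\dots,F^{-1}z,z$ in $V$, put
\[
M_j(z)=M(F^{-1}z)\cdots M(F^{-j}z).
\]

\begin{Lem}[Orbit estimates]\label{lem:orbits}
Let $\epsilon,K>0$. The constants below may depend on $\epsilon$ and $K$.
\begin{enumerate}
\item[(a)] For every such orbit segment,
\[
d_i(F^{-j}z)\le Ce^{\epsilon j}e^{a_ij}d_i(z),\qquad \|M_j(z)\|\le Ce^{\epsilon j}e^{-bj}.
\]
\item[(b)] If also $j\le K|\log|z||$, then $e^{\epsilon j}$ can be replaced by $(1+j)^{q_0}$. Here $q_0=\max(m,n)$ in general, and $q_0=0$ if $X$ and $Y$ are semisimple.
\item[(c)] For $z\in V$ and $j\ge0$, we have $|F^jz|\le Ce^{\epsilon j}\sum_ie^{-a_ij}|z_i|$.
\end{enumerate}
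\end{Lem}

\begin{proof}
Let $\pi_i$ be the projection onto $E_1\oplus\dots\oplus E_i$, and let $\gamma=\min(1,r-1)>0$. Since $F^{\pm1}$ preserve $W_{i+1}=\ker\pi_i$, the mean value formula gives
\begin{equation}\label{eq:triangular}
\pi_iF^{\pm1}(z)=\bigl(Y^{\pm1}+N_i^\pm(z)\bigr)\pi_iz,\qquad \|N_i^\pm(z)\|\le C|z|^\gamma .
\end{equation}
Also $\|M(z)-X\|\le C|z|^\gamma$.

(a) Given any neighborhood of $0$, all but a bounded number of the points of an orbit segment in $V$ lie in it. On the range of $\pi_i$, the spectral radius of $Y^{-1}$ is $e^{a_i}$. So (a) follows from \eqref{eq:triangular} by using norms adapted to within $\epsilon/2$.

(b) We claim that
\begin{equation}\label{eq:small}
|F^{-t}z|\le C\bigl(e^{-c(j-t)}+|z|^{1/2}\bigr)\qquad(0\le t\le j).
\end{equation}
If $a_1>0$, this follows from exponential stability. If $a_1=0$, then (a) with $\epsilon=1/(2K)$ gives $d_1(F^{-t}z)\le C|z|^{1/2}$. The $W_2$ components satisfy $|F(x)'|\le e^{-c}|x'|+Cd_1(x)$ on $U$. Iterating this from $F^{-j}z$ proves \eqref{eq:small}.

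Put $u_t=e^{-a_it}d_i(F^{-t}z)$. We have $\|Y^{-t}\pi_i\|\le C(1+t)^{q_0}e^{a_it}$. Variation of constants in \eqref{eq:triangular} therefore gives, for $t\le j$,
\[
u_t\le C(1+j)^{q_0}u_0+\sum_{t'<t}\beta_{t'}u_{t'},\qquad \beta_{t'}=C(1+j-t')^{q_0}|F^{-t'}z|^\gamma .
\]
By \eqref{eq:small} and $j\le K|\log|z||$, the sum $\sum_{t'\le j}\beta_{t'}$ is bounded. Gronwall's inequality gives $u_j\le C(1+j)^{q_0}u_0$. The same argument applies to the transposes of the matrices $M_t(z)$.

(c) Use norms adapted to within $\epsilon/2$. By \eqref{eq:triangular}, with $d_0=0$,
\[
|F(z)_i|\le\bigl(e^{-a_i+\epsilon/2}+C|z|^\gamma\bigr)|z_i|+Cd_{i-1}(z).
\]
As in (a), it follows that
\[
|(F^jz)_i|\le Ce^{(\epsilon-a_i)j}|z_i|+C\sum_{t<j}e^{(\epsilon-a_i)(j-t)}d_{i-1}(F^tz).
\]
Since $a_h<a_i$ for $h<i$, induction on $i$ yields $d_i(F^jz)\le Ce^{\epsilon j}\sum_{h\le i}e^{-a_hj}|z_h|$.
\end{proof}

\subsection{Proof of existence}\label{sec:exist}

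\begin{proof}[Proof of Proposition~\ref{prop:local}]
We correct $P$ three times. Let $R=(1-T)P$.

\emph{Step 1: correction of the jet.} We arrange that
\begin{equation}\label{eq:split}
R=R_0+R_1,\qquad R_0\in C^\infty,\quad |R_0|\le C\Delta_s\ \text{on }U,\quad R_1\in\F .
\end{equation}
If $R\in\F$, take $R_0=0$. This covers the cases $s>k$ and $s=\infty$, and case (b) of Theorem~\ref{th:point}.

Otherwise, let $\J$ be the space of $k$-jets at $0$ with no terms of degree less than $\bar s$. Use linear coordinates adapted to $\bigoplus E_i$. To a monomial, attach the nondecreasing sequence $I$ of the blocks to which its factors belong. Let $\J_0\subset\J$ consist of the jets containing only monomials with $s$-slow sequences.

The $E_i$ component of $F$ vanishes on $W_{i+1}$. So each monomial in its Taylor expansion has a factor from a block with index at most $i$. Consequently, composing a monomial with $F$, or multiplying it by another monomial, can only lower the entries of its sequence. Hence $T\J_0\subset\J_0$.

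On $\J/\J_0$, the operator $T$ is triangular with respect to degree, with diagonal blocks $H\mapsto X^{-1}H\circ Y$. Such a block preserves the span of the monomials with a given sequence $I$. If $I$ is $s$-fast, its spectral radius there is
\[
e^{b-\sum_ha_{i_h}}\le e^{b-\omega_s(I)}<1 .
\]
So $1-T$ is invertible on $\J/\J_0$, degree by degree. By adding to $P$ a smooth function which is $O(|z|^{\bar s})$, we may therefore assume that the jet of $R$ lies in $\J_0$. For $k=\infty$ this uses Borel's theorem.

Each monomial in $\J_0$ is divisible by an $s$-slow monomial of degree $\bar s$, and the latter is bounded by $C\Delta_s$ on $U$. So the jet of $R$ is that of a finite sum $R_0$ of such monomials times smooth functions. This gives \eqref{eq:split}.

\emph{Step 2: forward summation.} Suppose $k<\infty$. By Lemmas~\ref{lem:flag}(b) and \ref{lem:contract}, the series
\[
\varphi^+=-\sum_{j\ge0}\widetilde{T^jR_1}
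\]
converges in $\CKA(\R^n)$ to an element of $\F$. Put $\varphi_N=-\sum_{j<N}T^jR_1$. For every $r$-fast $I$ we have $[\varphi^+-\varphi_N]_I\to0$. Also $R_1+(1-T)\varphi_N=T^NR_1$. Hence $R_2:=R_1+(1-T)\varphi^+$ satisfies
\[
[R_2]_I\le2[\varphi^+-\varphi_N]_I+\kappa^N[R_1]_I\longrightarrow0 .
\]
All fast seminorms of $R_2$ therefore vanish, and Lemma~\ref{lem:flag}(a) gives $|R_2|\le C\Delta_r\le C\Delta_s$ on $U$. If $\alpha=0$, applying that lemma on the ball of radius $|z|$ gives the better bound
\begin{equation}\label{eq:littleo}
|R_2(z)|\le\eta(z)\Delta_k(z),\qquad \eta\text{ bounded},\quad\eta(z)\to0\text{ as }z\to0 .
\end{equation}

Suppose now $k=\infty$. Let $l=1$ if $a_1>0$, and $l=2$ otherwise. On $U_l$ we have $|F^jz|\le Ce^{-cj}$. Each derivative of $F^j$, and of the product of $j$ multipliers in $T^j$, grows at most exponentially in $j$ there. Since $R_1$ vanishes to infinite order at $0$, the series $-\sum_jT^jR_1$ and all its termwise derivatives converge uniformly on $U_l$. By (W), the limit jets are those of some $\varphi^+\in\F$. Then $R_2=R_1+(1-T)\varphi^+$ vanishes to infinite order along $U_l$. If $a_1>0$, this says $R_2=0$ on $U$. If $a_1=0$, it says $|R_2|\le C_Nd_1^N$ for all $N$, and $(1,\dots,1)$ is slow at every order.

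In all cases, $\tilde P=P+\varphi^+$ is $\CKA$ and differs from the original $P$ by $O(|z|^s)$. Its error $\tilde R=(1-T)\tilde P=R_0+R_2$ satisfies $|\tilde R|\le C\Delta_s$ on $U$. For $s=\infty$, this holds with every finite order in place of $s$. If $\nu<s$, there are no slow sequences of order $s$ (or of large finite order, if $s=\infty$). Then $\tilde R=0$ on $U$ and we take $\psi=\tilde P$, which proves (c).

\emph{Step 3: backward summation.} For $f$ with compact support in $V$, let $Sf=(Mf)\circ F^{-1}$ on $F(V)$, and $Sf=0$ elsewhere. Then $TSf=f$ on $V$, and $\supp Sf=F(\supp f)$. Take $\chi\in C_c^\infty(V)$ equal to $1$ near $0$, and set
\begin{equation}\label{eq:psi}
\psi=\tilde P+\sum_{j\ge1}S^j(\chi\tilde R),\qquad S^jf(z)=M_j(z)f(F^{-j}z).
\end{equation}
The supports of the terms shrink to $0$, and every term vanishes at $0$. So the sum is locally finite off $0$, and $\psi$ is $\CLKA$ there. Moreover $(1-T)\psi=(1-\chi)\tilde R$, which vanishes near $0$.

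It remains to estimate the sum. We may assume $s<\infty$, since for $s=\infty$ the estimates below apply at every finite order. If $s$ is not critical, every slow $I$ has $\omega_s(I)<b$. Lemma~\ref{lem:orbits}(a) gives
\[
|S^j(\chi\tilde R)(z)|\le C\sum_{I\ s\text{-slow}}e^{(\omega_s(I)-b+(s+1)\epsilon)j}\,d_s^I(z)\le Ce^{-cj}|z|^s
\]
for small $\epsilon$. The sum is thus $O(|z|^s)$. In case (b), the $j$-th bound has the additional factor $\eta(F^{-j}z)$ from \eqref{eq:littleo}. Dominated convergence then gives $o(|z|^k)$.

If $s$ is critical, take $K=2s/b$. By Lemma~\ref{lem:orbits}(b), each term with $j\le K|\log|z||$ is at most $C(1+j)^{q_0(s+1)}|z|^s$. By Lemma~\ref{lem:orbits}(a), each later term is at most $Ce^{-bj/2}$, and these add up to $O(|z|^s)$. This proves \eqref{eq:main} with $q=q_0(s+1)+1$, and hence (a). Continuity at $0$ follows as well.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{th:point}]
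Split $\C^m$ into the generalized eigenspaces of $A$. Apply Proposition~\ref{prop:local} to each component of $P$, with $F=\Phi^1$ and constant multiplier. This gives a solution of $\psi\circ F=X\psi$ on a forward invariant neighborhood of $x_0$. The formula $\psi=X^{-j}\psi\circ F^j$, with $j$ large, extends it consistently to $Q$ and preserves its regularity. This settles the case $\Grp=\Z$.

If $\Grp=\R$, the function $t\mapsto e^{-tA}\psi\circ\Phi^t$ has period $1$. Hence Sternberg's average
\[
\hat\psi=\int_0^1e^{-tA}\psi\circ\Phi^t\,dt
\]
satisfies \eqref{eq:factor}, and it has the same regularity as $\psi$. It also satisfies the same estimates, because
\[
\hat\psi-P=\int_0^1e^{-tA}(\psi-P)\circ\Phi^t\,dt+\int_0^1\bigl(e^{-tA}P\circ\Phi^t-P\bigr)\,dt .
\]
For (d), take the real part.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{th:cycle}]
The point $x_0$ is asymptotically stable for the return map. The multiplier $M=e^{t_\Sigma A}$ preserves the generalized eigenspaces of $A$. So Proposition~\ref{prop:local} gives a solution of $\psi\circ F=e^{t_\Sigma A}\psi$ on a forward invariant neighborhood $\Sigma'$ of $x_0$ in $\Sigma$.

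Every orbit in $Q$ meets $\Sigma'$. Define $\psi(x)=e^{-tA}\psi(\Phi^tx)$ for any $t$ with $\Phi^tx\in\Sigma'$. The equation on $\Sigma'$ shows that this does not depend on $t$, and \eqref{eq:factor} follows. Locally $t$ can be chosen as a $\CKA$ function of $x$, which gives the stated regularity. For (d), take the real part.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of uniqueness in Theorems~\ref{th:point} and \ref{th:cycle}]
Consider first a fixed point. Let $\mu$ be an eigenvalue of $A$ with least real part $-b$, and let $u$ be an eigenvector. Thus $\nu=b/a_1$.

If $\nu<s$, we may take $s$ finite. A factor $\varphi=O(|x|^s)$ then satisfies
\[
|\varphi(x)|=|e^{-tA}\varphi(\Phi^tx)|\le Ce^{(b+\epsilon)t}e^{-s(a_1-\epsilon)t}\longrightarrow0
\]
for small $\epsilon$. So $\varphi=0$.

Suppose $\nu\ge s$. There is a small closed ball $D\subset Q\setminus\{x_0\}$ on which, for $t\ge0$,
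\begin{equation}\label{eq:lower}
|\Phi^ty|\ge ce^{-a_1t}\ \text{ if }a_1>0,\qquad |\Phi^ty|\ge c_\epsilon e^{-\epsilon t}\ \text{ for all $\epsilon>0$ if }a_1=0 .
\end{equation}
For $a_1=0$, take $D\subset V\setminus W_2$ and use Lemma~\ref{lem:orbits}(a) with $i=1$. For $a_1>0$, the existence statement (c), applied to the time-one map and a slowest eigenvalue, gives a nonzero $C^1$ function $\psi_1$ with $|\psi_1\circ\Phi^1|=e^{-a_1}|\psi_1|$. Take $D$ in the set where $\psi_1\ne0$, and use $|\psi_1(x)|\le C|x|$.

For smooth $f$ supported in $D$, put
\[
\varphi=u\int_\Grp e^{\mu t}f\circ\Phi^{-t}\,dt,
\]
with counting measure if $\Grp=\Z$. By asymptotic stability, a compact subset of $Q\setminus\{x_0\}$ meets $\Phi^t(D)$ only for bounded $t$. In particular, the times which contribute at any one point form a set of uniformly bounded diameter. So $\varphi$ is a factor which is $\CLKA$ off $x_0$. By \eqref{eq:lower}, it is $O(|x|^\nu)$. It is nonzero at the center of $D$ if $f\ge0$ is positive there and has sufficiently small support.

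For a periodic orbit, rescale time so that $\tau=1$, and let $|x|$ denote the distance to $\Gamma$. The $j$-th return to $\Sigma$ occurs at time $j(1+o(1))$. The argument is then the same, with $D$ centered on $\Sigma$ and with $\psi_1$ supplied by Theorem~\ref{th:cycle}(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Suppose \eqref{eq:vanish} holds. Take a cutoff $\chi$, equal to $1$ near $0$, with small support contained in $F(V)$. Put $f=(\chi\circ F-\chi)\varphi$. This function vanishes near $0$. By the product rule and the nesting of the $W_l$, it satisfies \eqref{eq:vanish} too. Lemma~\ref{lem:flag}(a), with $(\bar s-1,\,s-\bar s+1)$ in place of $(k,\alpha)$, gives $|f|\le C\Delta_s$. Since $T\varphi=\varphi$, the sum $\sum_{j\ge1}S^jf$ telescopes to $\chi\varphi$. The estimate of Step~3 gives $\varphi=O(|z|^s)$.

Conversely, let $\varphi=O(|z|^s)$. Take $I$, $j$ and $v_h$ as in \eqref{eq:vanish}, put $l=i_{\bar s}$, and let $z\in V\cap W_l\setminus\{0\}$. For a large integer $N$, let $\eta_h=e^{-(a_l-a_{i_h}+\epsilon)N}$. Consider the points
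\[
x=z+\sum_{h\in\sigma}\eta_hv_h,\qquad \sigma\subset\{1,\dots,j\}.
\]
They satisfy $|x_i|\le Ce^{-(a_l-a_i)N}$ for all $i$. Lemma~\ref{lem:orbits}(c) gives $|F^Nx|\le Ce^{(\epsilon-a_l)N}$, and therefore
\[
|\varphi(x)|=e^{bN}|\varphi(F^Nx)|\le Ce^{(b-sa_l+s\epsilon)N}.
\]
Now $\omega_s(I)=sa_l-\sum_{h<\bar s}(a_l-a_{i_h})$. So the mixed difference of $\varphi$ over these points, divided by $\eta_1\cdots\eta_j$, is $O(e^{(b-\omega_s(I)+2s\epsilon)N})$. For small $\epsilon$ this tends to $0$. The same quotient tends to $\D_z^j\varphi(v_1,\dots,v_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C1}]
Let $\varphi$ be the difference of two such factors. On $\Gamma$ we have $\varphi=X\varphi$, so $\varphi|_\Gamma=0$ and $\D_{x_0}\varphi=0$. The section $\Sigma$ is smooth, so $\varphi|_\Sigma\in\CKA$. It satisfies $\varphi\circ F=e^{t_\Sigma A}\varphi$, where $F(z)=Yz+o(|z|)$ and $e^{t_\Sigma(z)A}=X+o(1)$.

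If the $k$-jet of $\varphi|_\Sigma$ were nonzero, its lowest homogeneous term $H$ would have degree between $2$ and $k$ and satisfy $H\circ Y=XH$. This contradicts nonresonance. Hence $\varphi|_\Sigma=O(|z|^s)$ for some finite $s>\nu$.

Let $t_j$ be the time of the $j$-th return, so that $t_j/j\to\tau$. Since $s>\nu$, we get $\varphi(z)=e^{-t_jA}\varphi(F^jz)\to0$. So $\varphi$ vanishes on $\Sigma$ near $x_0$, and hence on $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}
The idea is to add a resonant forcing of homogeneity $r$, and to detect its accumulated effect by finite differences.

\emph{The system.} Put $b=-\operatorname{Re}\mu$. Let $E_*$ be the block with rate $b$; the functional $w$ vanishes on the other blocks. Since $r$ is critical, there are indices $i_1,\dots,i_\kappa<l$, with $0\le\kappa<r$, such that
\[
b=a_{i_1}+\dots+a_{i_\kappa}+(r-\kappa)a_l .
\]
In particular $\kappa\le k$, and $E_{i_j}\ne E_*$ for all $j$ because $a_{i_j}<b$.

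In each $E_i$ choose the real line or plane $Z_i$ determined by an eigenvector of the linear system. Choose a real-linear isomorphism $\xi_i$ from $Z_i$ onto $\R$ or $\C$ with $\xi_i\circ Y^t=e^{\zeta_it}\xi_i$ on $Z_i$, where $\operatorname{Re}\zeta_i=-a_i$. Extend $\xi_i$ linearly to $\R^n$ so that it vanishes on the other blocks. Choose $\beta\in\C$ with $\sum_j\zeta_{i_j}-\beta a_l=\mu$. Then $\operatorname{Re}\beta=r-\kappa$, and the function
\[
g=\xi_{i_1}\cdots\xi_{i_\kappa}|\xi_l|^\beta
\]
satisfies $g\circ Y^t=e^{\mu t}g$ on $\bigoplus Z_i$. If $w$ does not map onto $\C$, we rescale it to be real. Then $e^{\mu t}$ is real for $t\in\Grp$, and we replace $g$ by $\operatorname{Re}g$. In either case there is a real-linear map $\iota$ into $E_*$ with $w(\iota g)=g$.

Let $L=1$ if $\alpha>0$, and $L(u)=(1+\log^2u)^{-1/4}$ if $\alpha=0$. Set
\[
G=\chi_0\chi_1\,L(|\xi_l|)\,\iota g,\qquad G(0)=0 .
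\]
Here $\chi_1$ is smooth, compactly supported, and equal to $1$ on $\{|x|\le C_1\}$. The function $\chi_0$ is smooth off $0$, homogeneous of degree zero, and equal to $1$ where $|\xi_l(x)|\ge|x|/C_1$. It vanishes where $|\xi_l(x)|\le|x|/(2C_1)$. The large constant $C_1$ is chosen below.

We have $|\D_x^jG|\le C|x|^{r-j}L(|x|)$ for $j\le k+1$. So $G$ is $\CKA$, with vanishing $k$-jet at $0$. Let $\Phi$ be generated by the map $Y+\varepsilon G$ or, if $Y^t=e^{tJ}$ is a flow, by the vector field $J+\varepsilon G$. For small $\varepsilon>0$, this is a $\CLKA$ system with $0$ globally attracting and with the required jets.

\emph{Orbits.} Choose $y\in Z_l$ and $v_j\in Z_{i_j}$ with $\xi_l(y)=\xi_{i_j}(v_j)=1$. For a large integer $N$, put
\[
h_j=e^{-(a_l-a_{i_j})N},\qquad H=h_1\cdots h_\kappa=e^{(b-ra_l)N},\qquad x_\sigma=y+\sum_{j\in\sigma}h_jv_j ,
\]
where $\sigma\subset\{1,\dots,\kappa\}$. Note that $b\le ra_l$. For $x=x_\sigma$ and $0\le t\le N$, we have $|Y^tx|\le C_0e^{-a_lt}$ and $|\xi_l(Y^tx)|=e^{-a_lt}$, with $C_0$ independent of $N$. Take $C_1=2C_0+2$.

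Write $\Phi^tx=Y^tx+u(t)$. Then $u(t)\in E_*$, so $\xi_{i_j}(\Phi^tx)=\xi_{i_j}(Y^tx)$. As long as $|u(t)|\le c_0e^{-a_lt}$, with $c_0$ a small constant, we have $\chi_0\chi_1=1$ along the orbit and $|G(\Phi^tx)|\le CHe^{-bt}$. Variation of constants then gives
\[
|u(t)|\le C\varepsilon(1+t)^nHe^{-bt}\le C\varepsilon(1+t)^ne^{-ra_lt}.
\]
Since $r>1$, this bound persists up to time $N$ if $\varepsilon$ is small, independently of $N$. It also gives $|\xi_l(\Phi^tx)|=e^{-a_lt}(1+O(e^{-ct}))$. Hence
\[
e^{-\mu t}\,wG(\Phi^tx)=L(e^{-a_lt})\,g(x)+O(He^{-ct}).
\]
Integrating, or summing, over $0\le t<N$ yields
\begin{equation}\label{eq:drift}
e^{-\mu N}w(\Phi^Nx)=w(x)+\varepsilon c_\mu\Lambda_N\,g(x)+O(H).
\end{equation}
Here $c_\mu=1$ for flows and $c_\mu=e^{-\mu}$ for maps, and $\Lambda_N$ is the integral or sum of $L(e^{-a_lt})$. We have $\Lambda_N=N$ if $\alpha>0$, and $\Lambda_N\to\infty$ in either case.

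\emph{The contradiction.} Suppose that $\psi$ satisfies the estimate excluded in the theorem. Since $|\Phi^Nx|$ is comparable to $e^{-a_lN}$, we have
\[
\psi(x)=e^{-\mu N}\psi(\Phi^Nx)=e^{-\mu N}w(\Phi^Nx)+o(\Lambda_NH).
\]
By \eqref{eq:drift},
\[
(\psi-w)(x_\sigma)=\varepsilon c_\mu\Lambda_N\,g(x_\sigma)+o(\Lambda_NH).
\]
Multiply by $(-1)^{\kappa-|\sigma|}$ and sum over $\sigma$. The left side gives $O(H)$, because $\psi$ is $C^\kappa$ near $y$. On the right, $g(y+\sum t_jv_j)$ is a polynomial of degree $\kappa$ in real variables $t_j$, and its coefficient of $t_1\cdots t_\kappa$ is a positive integer $n_0$. So the right side gives $(\varepsilon c_\mu n_0+o(1))\Lambda_NH$. This contradicts $\Lambda_N\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:sternberg}}\label{sec:rest}
Identify $\T_{x_0}Q$ with $\R^n$ by a flag chart, with an adapted norm. In \eqref{eq:psi} use the cutoff $\chi(z/\varrho)$ for every component, where $\chi=1$ on the unit ball and $\varrho$ is small. Then $T\psi=\psi$ on the forward invariant ball $\{|z|\le\varrho\}$. So \eqref{eq:psi} represents the global solution there.

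The functions $\tilde P$ and $\tilde R$ are $C^1$ and do not depend on $\varrho$. They satisfy $\D_0\tilde P=\id$, $\tilde R(0)=0$ and $\D_0\tilde R=0$. Fix a large $K$. On the shell $\{\varrho/K\le|z|\le\varrho\}$, the number of nonzero terms in \eqref{eq:psi} is bounded independently of $\varrho$. Each has size $o(\varrho)$ and derivative $o(1)$. Thus, on this shell,
\[
\psi(z)=z+o(\varrho),\qquad \D_z\psi=\id+o(1)\qquad(\varrho\to0).
\]
These estimates survive taking the real part. They also survive averaging over $t\in[0,1]$, on a shell which is thinner by a fixed factor. For large $K$, every orbit in $Q\setminus\{x_0\}$ meets the thinner shell. Fix a small $\varrho$.

The basin $Q$ is diffeomorphic to $\R^n$ (see \cite[\S4.1]{KR}); orient it by the chart. By \eqref{eq:factor}, $\psi$ is nonzero and has positive Jacobian on all of $Q\setminus\{x_0\}$. It is also proper. Indeed, a sequence leaving every compact set has the form $\Phi^{-t_j}z_j$, with $z_j$ in the shell and $t_j\to\infty$, and then $|e^{-t_jA}\psi(z_j)|\to\infty$.

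Since $\psi^{-1}(0)=\{x_0\}$ and $\psi(z)=z+o(|z|)$, the degree of $\psi$ is $1$. Hence every nonzero vector has exactly one preimage. So $\psi$ is a proper continuous bijection, and therefore a homeomorphism. The inverse function theorem shows that it is a $\CLKA$ diffeomorphism off $x_0$. \qed

\end{document}
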